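\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gM}{\mathfrak M}
\newcommand{\sX}{\mathscr X}
\newcommand{\sY}{\mathscr Y}
\newcommand{\sP}{\mathscr P}
\newcommand{\sN}{\mathscr N}
\newcommand{\cHZ}{c_{\mathrm{HZ}}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\dlog}{d\log}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{section}

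\title{Aperiodic Hamiltonian flows on hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\omega$ be a K\"ahler form on a compact hyperk\"ahler manifold whose class is not a multiple of a rational class. If $b_2\geq 7$, as in all known examples, we construct a nonconstant Hamiltonian for $\omega$ with no nonconstant periodic orbit. If $b_2\geq 5$, we show that $\omega$ has infinite Hofer--Zehnder capacity, and that in a given deformation type only finitely many K\"ahler forms of volume one, up to symplectomorphism, have capacity below a given bound.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{Hofer--Zehnder capacity} $\cHZ(M,\omega)$ of a closed connected symplectic manifold is the supremum of $\max H-\min H$ over the smooth functions $H:M\to\R$ whose Hamiltonian flow has no nonconstant periodic orbit of period at most one. When it is finite, almost every regular level of every Hamiltonian carries a periodic orbit \cite[Chapter~4]{HZ94}. At the opposite extreme, $\omega$ is \emph{aperiodic} (in the sense of Usher \cite{Ush12}) if some nonconstant Hamiltonian has no nonconstant periodic orbit at all. An aperiodic form has infinite capacity.

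Deciding which closed symplectic manifolds have finite capacity is a basic open problem in Hamiltonian dynamics. The standard way to prove finiteness is to find a nonzero Gromov--Witten invariant with two point constraints \cite{Lu06}. A holomorphic symplectic form makes such invariants vanish, so complex tori and hyperk\"ahler manifolds are natural test cases. Aperiodic forms were found on tori by Zehnder \cite{Zeh87} and on the K3 surface by Usher \cite{Ush12}. To our knowledge, the literature does not decide the finiteness of the capacity for any hyperk\"ahler manifold of higher dimension.

Our main result settles the problem for hyperk\"ahler manifolds with $b_2\geq5$ and all K\"ahler classes outside countably many rays. We first fix some terminology. A real cohomology class, or a closed form representing it, is \emph{irrational} if it is not a real multiple of a rational class. The second cohomology of a hyperk\"ahler manifold $X$ carries the Beauville--Bogomolov--Fujiki form $q$, of signature $(3,b_2-3)$. An \emph{isotropic plane} is a two-dimensional subspace of $H^2(X,\Q)$ on which $q$ vanishes. Two applications of Meyer's theorem show that one exists whenever $b_2\geq 7$.

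\begin{theorem}\label{main}
Let $X$ be a hyperk\"ahler manifold with $b_2(X)\geq 5$.
\begin{enumerate}
\item Every irrational K\"ahler form on $X$ has infinite Hofer--Zehnder capacity.
\item If $H^2(X,\Q)$ contains an isotropic plane, for instance if $b_2(X)\geq 7$, then every irrational K\"ahler form on $X$ is aperiodic.
\item Fix $C>0$. Up to symplectomorphism, there are only finitely many pairs $(X',\omega')$ such that $X'$ is deformation equivalent to $X$, $\omega'$ is a K\"ahler form of volume one, and $\cHZ(X',\omega')\leq C$.
\end{enumerate}
\end{theorem}

All known hyperk\"ahler manifolds have $b_2\geq 7$, so we obtain:

\begin{corollary}
Every irrational K\"ahler form on a K3 surface, or on a manifold of $K3^{[n]}$, generalized Kummer, OG6 or OG10 type, is aperiodic.
\end{corollary}

We do not decide whether a \emph{rational} K\"ahler form has finite capacity. Part (3) does show that the capacity of a primitive polarization $h$, divided by $q(h)^{1/2}$, tends to infinity with $q(h)$ in each deformation type.

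The Hamiltonians in part (2) come from the following more precise statement. Here $B_1\subset\R^n$ is the open unit ball.

\begin{theorem}\label{mainmodel}
Let $X$ be a hyperk\"ahler manifold of complex dimension $2n$ such that $H^2(X,\Q)$ contains an isotropic plane, and let $\omega$ be an irrational K\"ahler form on $X$. There are a principal $(S^1)^n$-bundle $Y$ over a real $2n$-torus and an open embedding $Y\times B_1\hookrightarrow X$ with the following property. For every $h\in C^\infty_c(B_1)$, the function $h\circ\mathrm{pr}_2$, extended by zero to $X$, has no nonconstant periodic orbit.
\end{theorem}

The proof also shows that the hypersurfaces lying over spheres centered at $0\in B_1$ have conjugate characteristic foliations. They are thus stable hypersurfaces without closed characteristics.

The monodromy orbit of an irrational K\"ahler class is dense among the classes of the same square. A lower bound for the capacity survives small perturbations, so parts (1) and (3) of Theorem~\ref{main} only require K\"ahler forms of volume one and large capacity, and Lagrangian fibrations supply these. Aperiodicity is harder, since small perturbations can create long periodic orbits. We need an \emph{exact} model for the symplectic form on an open subset of $X$, valid for an open set of classes, and we must find it without knowing the deformation type. We take the real part of the holomorphic symplectic form near a deepest stratum of a type II degeneration. Minimal models of degenerations are singular in general, but this stratum avoids the singularities:

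\begin{theorem}\label{mainstratum}
Let $\sX$ be a minimal dlt model of a type II degeneration of hyperk\"ahler manifolds of dimension $2n$, with special fiber $D$. Every $n$-dimensional stratum $S$ of $D$ is an abelian variety, and $(\sX,D)$ has simple normal crossings along $S$.
\end{theorem}

The manifold $Y$ in Theorem~\ref{mainmodel} is a torus bundle over $S$. Two cohomological facts then control the dynamics:
\begin{enumerate}
\item[(i)] The relation $x^{n+1}=0$ for isotropic $x\in H^2(X,\R)$ makes the copies of $Y$ coisotropic. As a result, the Hamiltonian trajectories project to straight lines in $S$.
\item[(ii)] The local invariant cycle theorem shows that the directions of these lines depend only on the pairing of $[\omega]$ with one isotropic plane. A single irrationality condition then prevents all of them from closing up.
\end{enumerate}

\subsection*{Previous work}
The closest result is Usher's \cite[Theorem~1.5]{Ush12}, which gives aperiodic forms on many four-manifolds, including the K3 surface, by perturbing symplectic sums along tori. His higher-dimensional examples are built from products and mapping tori. The mechanism of an irrational linear flow is due to Zehnder \cite{Zeh87}, and for $n=1$ the model in Section~\ref{section model} is essentially the one in \cite[\S2]{Ush12}. Circle bundles over elliptic curves also appear in the collapsing K3 metrics of Hein--Sun--Viaclovsky--Zhang \cite{HSVZ22}.

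Ratner theory was introduced into hyperk\"ahler geometry by Verbitsky \cite{Ver15}. The idea of using it to spread a symplectic property to all irrational K\"ahler classes is due to Entov--Verbitsky \cite{EV16}, who applied it to ball packings, and it rests on work of Amerik--Verbitsky \cite{AV15}. Our treatment of degenerations builds on Koll\'ar--Laza--Sacc\`a--Voisin \cite{KLSV18}. Harder \cite{Har20} studied logarithmic symplectic forms on degenerations assumed to have normal crossings, and Nicaise--Xu--Yu \cite{NXY19} proved a normal crossings statement along one-dimensional strata of maximal degenerations. Section~\ref{section capacity} uses the recent proof of the hyperk\"ahler SYZ conjecture \cite{EM26,OAI26}; the other sections are independent of it.

\subsection*{Outline}
Section~\ref{section prelim} recalls the moduli theory we need. In Section~\ref{section model} we describe the model and show that it is stable under perturbation. In Section~\ref{section degen} we prove Theorem~\ref{mainstratum} and locate the model in a type II degeneration. In Section~\ref{section aperiodic} we prove Theorem~\ref{mainmodel}, and hence part (2) of Theorem~\ref{main}. Parts (1) and (3) are proved in Section~\ref{section capacity}.

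\subsection*{Notation and Conventions}
A hyperk\"ahler manifold is a simply connected compact K\"ahler manifold whose holomorphic $2$-forms are the multiples of a symplectic one. Its complex dimension is $2n$. We write $q(x,y)$ for the bilinear form with $q(x,x)=q(x)$. Hamiltonian vector fields are defined by $\iota_{X_H}\omega=dH$, and spaces of forms carry the $C^\infty$ topology. A form on a torus is \emph{constant} if it is translation invariant, and we identify cohomology classes on a torus with constant forms. We abbreviate simple normal crossings to snc.

\section{Preliminaries}\label{section prelim}

On a hyperk\"ahler manifold $X$ we have the Fujiki relation $\int_Xx^{2n}=c_X\,q(x)^n$ with $c_X>0$, and the relation of Bogomolov and Verbitsky
\begin{equation}\label{eq isotropic}
x^{n+1}=0\quad\text{for all }x\in H^2(X,\C)\text{ with }q(x)=0.
\end{equation}
See \cite[\S\S23--24]{GHJ03} for both.

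\subsection{Marked moduli}\label{subsection moduli}
Fix a lattice $\Lambda$ of rank $b\geq 5$ and a connected component $\gM$ of the moduli space of hyperk\"ahler manifolds $X$ with a marking $\mu:H^2(X,\Z)\cong\Lambda$. Every hyperk\"ahler manifold of the corresponding deformation type has a marking that puts it in $\gM$. Let
\[
\Omega=\{[\sigma]\in\mathbb P(\Lambda_\C)\mid q(\sigma)=0,\ q(\sigma,\bar\sigma)>0\}
\]
be the period domain, which is also the space of oriented positive $2$-planes in $\Lambda_\R$. We use the following facts.
\begin{enumerate}
\item[(M1)] The period map $\gM\to\Omega$ is a surjective local isomorphism \cite[Theorem~8.1]{Huy99}.
\item[(M2)] Suppose that $(X,\mu)\in\gM$ and that the Picard group of $X$ is zero or generated by one class of nonnegative square. Then the K\"ahler cone of $X$ equals its positive cone, and $(X,\mu)$ is the only point of $\gM$ with its period. See \cite{Ver13} and \cite[Theorem~2.2]{Mar11}.
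\item[(M3)] The subgroup of $\mathrm O(\Lambda)$ preserving $\gM$ under change of marking has finite index. See \cite{Ver13} and \cite[Theorem~1.1(1)]{BL22}.
\end{enumerate}
Let $G$ be the identity component of $\SO(\Lambda_\R)$, and let $\Gamma$ be the intersection of $G$ with the group in (M3). It is an arithmetic lattice in $G$.

\subsection{K\"ahler forms up to symplectomorphism}
We say that a symplectic manifold \emph{represents} $\kappa\in\Lambda_\R$ if it is symplectomorphic to $(X,\omega)$ for some $(X,\mu)\in\gM$ and some K\"ahler form $\omega$ with $\mu[\omega]=\kappa$. The next result is due to Amerik--Verbitsky \cite{AV15}. We prove it in the form we need.

\begin{proposition}\label{prop teich}
Let $\kappa\in\Lambda_\R$ with $q(\kappa)>0$.
\begin{enumerate}
\item Some symplectic manifold $M_\kappa$ represents $\kappa$, and it is unique up to symplectomorphism. Moreover, $M_{\gamma\kappa}\cong M_\kappa$ for $\gamma\in\Gamma$.
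\item Let $(X,\mu)\in\gM$, let $\omega$ be a K\"ahler form with $\mu[\omega]=\kappa$, and let $\sN$ be a neighborhood of $\omega$ among closed $2$-forms on $X$. For every $\kappa'$ close enough to $\kappa$, there is $\omega'\in\sN$ with $\mu[\omega']=\kappa'$ such that $(X,\omega')$ represents $\kappa'$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with (2). Trivialize the Kuranishi family $\{X_s\}$ of $X$ smoothly, and extend $\omega$ to a smooth family of K\"ahler forms $\omega_s$ \cite{KS60}. For $\kappa'$ near $\kappa$, choose $s$ so that the period plane of $X_s$ is the orthogonal projection of that of $X$ to $(\kappa')^\perp$. Then $\kappa'$ has type $(1,1)$ on $X_s$. Its $\omega_s$-harmonic representative $\omega'$ is a real $(1,1)$-form that depends continuously on $\kappa'$ and equals $\omega$ for $\kappa'=\kappa$. So $\omega'$ is K\"ahler on $X_s$ and lies in $\sN$ when $\kappa'$ is close to $\kappa$.

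For (1), note that the oriented positive $3$-spaces in $\Lambda_\R$ form two connected families. For $(X,\mu)\in\gM$, the triple formed by $\Re\sigma$, $\Im\sigma$ and a K\"ahler class selects one of them, and the selection is constant on $\gM$. Let $\Omega_\kappa$ be the set of periods $\sigma\perp\kappa$ for which $(\Re\sigma,\Im\sigma,\kappa)$ lies in this family. It is a connected complex manifold. Let $\Omega_\kappa^\circ\subset\Omega_\kappa$ consist of the periods whose integral $(1,1)$-classes all lie in $\R\kappa$. This is the complement of countably many proper analytic subsets, so it is dense and path connected. By (M1) and (M2), its preimage $\gM_\kappa^\circ\subset\gM$ maps homeomorphically onto it, and $\kappa$ is a K\"ahler class at every point of $\gM^\circ_\kappa$. This proves existence.

By Moser's theorem, cohomologous K\"ahler forms on one complex manifold are isotopic. If $\kappa$ is K\"ahler on $X$, the harmonic representatives above show that it stays K\"ahler on all nearby $X_s$ with period in $\Omega_\kappa$, and Moser's theorem shows that the symplectomorphism type does not change. Some of these $X_s$ lie in the connected set $\gM_\kappa^\circ$, which gives uniqueness. The last assertion follows by changing the marking.
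\end{proof}

For $c>0$, the manifold $M_{c\kappa}$ is $M_\kappa$ with its form multiplied by $c$. This multiplies the capacity by $c$ and only reparametrizes Hamiltonian flows.

We will also use hyperk\"ahler rotation. If $(X,\mu)\in\gM$ and $\sigma$ is a holomorphic symplectic form on $X$, then by Yau's theorem $\Re\sigma$ is a K\"ahler form for another complex structure in a twistor family through $X$. With the same marking, that complex structure lies in $\gM$. So Proposition~\ref{prop teich}(2) also applies to $\omega=\Re\sigma$.

\section{Aperiodic forms on torus bundles}\label{section model}

Let $S$ be a real torus of dimension $2n$, and let $p:Y\to S$ be a principal $(\R/2\pi\Z)^n$-bundle with generating vector fields $\xi_1,\dots,\xi_n$. Choose connection forms $\vartheta_1,\dots,\vartheta_n$ whose curvatures $d\vartheta_i$ are constant forms on $S$. Let $A^\bullet$ be the algebra of forms on $Y$ generated by the $\vartheta_i$ and the constant forms on $S$. It is a subcomplex of the de Rham complex, and $n$ applications of the Gysin sequence show that it computes $H^*(Y,\R)$.

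Every $\varphi\in A^2$ can be written uniquely as
\begin{equation}\label{eq phi}
\varphi=w+\sum_i\beta_i\wedge\vartheta_i+\sum_{i<j}c_{ij}\,\vartheta_i\wedge\vartheta_j
\end{equation}
with $w,\beta_i$ constant forms on $S$ and $c_{ij}\in\R$. Elements of $dA^1$ only contribute to $w$. We therefore obtain linear maps
\[
\beta_i:H^2(Y,\R)\to H^1(S,\R),\qquad c_{ij}:H^2(Y,\R)\to\R,
\]
which vanish on $p^*H^2(S,\R)$. Given $\lambda\in H_1(S,\Z)$, lift it to a loop in $Y$ and move the loop by the flow of $\xi_i$. If all $c_{ij}$ vanish, the integral of $\varphi$ over the resulting $2$-torus is $\pm2\pi\beta_i(\lambda)$. Hence
\begin{equation}\label{eq rational}
2\pi\beta_i(y)\in H^1(S,\Q)\quad\text{if }y\in H^2(Y,\Q)\text{ and all }c_{ij}(y)=0.
\end{equation}

Fix constant $1$-forms $a_1,\dots,a_n$ on $S$, and let $\rho=(\rho_1,\dots,\rho_n)$ be the coordinates on $\R^n$. For closed $\varphi\in A^2$, define a closed form on $Y\times\R^n$ by
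\[
\omega_\varphi=\sum_ia_i\wedge d\rho_i+\varphi.
\]

\begin{proposition}\label{prop model}
Let $\varphi\in A^2$ be closed, with all $c_{ij}=0$ in \eqref{eq phi}. Assume that:
\begin{enumerate}
\item the forms $a_1,\dots,a_n,\beta_1,\dots,\beta_n$ are a basis of $H^1(S,\R)$;
\item $[\varphi]^{n+1}=0$ in $H^*(Y,\R)$;
\item the subspace $L=\bigcap_i\ker\beta_i\subset H_1(S,\R)$ contains no nonzero integral vector.
\end{enumerate}
Then $\omega_\varphi$ is symplectic, and for every $h\in C^\infty(\R^n)$ the Hamiltonian $h\circ\rho$ has no nonconstant periodic orbit.
\end{proposition}

\begin{proof}
The top power of $\omega_\varphi$ is a nonzero multiple of $\bigwedge_i(a_i\wedge d\rho_i\wedge\beta_i\wedge\vartheta_i)$, which is a volume form by (1).

The integral of $\varphi^{n+1}$ along the fibers of $p$ is a nonzero multiple of $\beta_1\wedge\dots\wedge\beta_n\wedge w$. This form is constant, and it is exact by (2), so it vanishes. Equivalently, $w|_L=0$.

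Let $v_1,\dots,v_n$ be the basis of $L$ with $a_i(v_j)=\delta_{ij}$, viewed as constant vector fields on $S$. The form $\iota_{v_j}w$ vanishes on $L$, so it equals $\sum_is_{ij}\beta_i$ for some constants $s_{ij}$. Let $\tilde v_j$ be the horizontal lift of $v_j$ to $Y$, and put $V_j=\tilde v_j+\sum_is_{ij}\xi_i$. Then
\[
\iota_{V_j}\omega_\varphi=d\rho_j+\iota_{v_j}w-\sum_is_{ij}\beta_i=d\rho_j.
\]
Thus the Hamiltonian vector field of $h\circ\rho$ is
\begin{equation}\label{eq field}
\sum_j\frac{\partial h}{\partial\rho_j}(\rho)\,V_j.
\end{equation}
It preserves $\rho$. A nonconstant trajectory therefore projects to a straight line in $S$ with constant nonzero velocity in $L$. By (3), this line does not close up.
\end{proof}

By \eqref{eq field}, the characteristic foliation of the hypersurface $\{|\rho|=r\}$ is spanned by $\sum_j\rho_jV_j$. Rescaling $\rho$ conjugates these foliations, as claimed in the introduction.

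Let $B_r\subset\R^n$ be the open ball of radius $r$. The next lemma says that the forms $\omega_\varphi$ account for all small perturbations of any one of them.

\begin{lemma}\label{lemma moser}
Let $\varphi_0\in A^2$ be closed with all $c_{ij}=0$, and assume that it satisfies condition (1) of Proposition~\ref{prop model}. Then $\omega_{\varphi_0}$ has an open neighborhood $\sN_0$ among closed $2$-forms on $Y\times\overline B_2$ with the following property. For each $\omega\in\sN_0$, there are a closed $\varphi\in A^2$ that satisfies condition (1) and has $[\varphi]=[\omega]$ in $H^2(Y,\R)$, and a symplectic embedding
\[
(Y\times B_1,\omega_\varphi)\hookrightarrow(Y\times B_2,\omega).
\]
\end{lemma}

\begin{proof}
Choose a linear map $s$ sending each class in $H^2(Y,\R)$ to a representative in $A^2$, and put $\varphi=\varphi_0+s([\omega]-[\varphi_0])$. As $\omega\to\omega_{\varphi_0}$ we have $\varphi\to\varphi_0$, so condition (1) persists and the exact form $\omega-\omega_\varphi$ tends to zero. The radial homotopy operator on $\overline B_2$ and the Green operator on $Y$ give it a primitive that also tends to zero. The forms $\omega_\varphi+u(\omega-\omega_\varphi)$, $0\leq u\leq1$, are then symplectic, and their Moser vector field is uniformly small. Its flow on $Y\times B_1$ exists up to time one and stays in $Y\times B_2$. The time-one map is the required embedding.
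\end{proof}

\section{Type II degenerations}\label{section degen}

Let $C$ be a smooth algebraic curve, let $0\in C$, and let $t$ be a coordinate on a small disk $\Delta\subset C$ centered at $0$. We shrink $C$ and $\Delta$ freely.

\begin{definition}
A \emph{type II degeneration} is a smooth projective family of hyperk\"ahler manifolds $X_t$ over $C\smallsetminus\{0\}$ whose monodromy on $H^2(X_t,\Q)$ around $0$ is $1+N$, with $N\neq0$ and $N^2=0$. A \emph{minimal dlt model} is an extension to a flat projective family $f:\sX\to C$ such that $\sX$ is $\Q$-factorial, the fiber $D=f^{-1}(0)$ is reduced, $(\sX,D)$ is dlt, and $K_\sX\sim0$.
\end{definition}

A minimal dlt model exists after a finite base change, by semistable reduction and \cite[Theorem~1.1]{Fuj11}; see also \cite[\S1]{KLSV18}. These results give $K_\sX\sim_\Q0$. To see that $K_\sX\sim 0$, note that $K_\sX$ is linearly equivalent to an integral divisor supported on $D$. That divisor is a rational multiple of $D$, hence an integral multiple because $D$ is reduced.

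\begin{lemma}\label{lemma existence}
If $\Lambda_\Q$ contains an isotropic plane, there is a type II degeneration whose fibers have the deformation type of $\gM$.
\end{lemma}

\begin{proof}
Let $I_0$ be an isotropic plane. As $I_0^\perp/I_0$ has signature $(1,b-5)$, there is $h\in\Lambda\cap I_0^\perp$ with $q(h)>0$. By Proposition~\ref{prop teich}(1), $h$ is ample on some member $X$ of $\gM$. The Hilbert scheme of a sufficiently ample embedding of $X$ provides a smooth projective family of hyperk\"ahler manifolds, over a smooth connected variety $B$, that contains all small deformations of $(X,h)$.

After a finite \'etale cover of $B$, we have a period map from $B$ to the quotient of $\Omega_h$ by a neat arithmetic group. It is algebraic by Borel's theorem \cite{Bor72} and dominant by (M1). The plane $I_0\subset h^\perp$ defines a one-dimensional boundary component of the Baily--Borel compactification of this quotient. Choose an irreducible curve through a point of that component whose general point lies in the image of $B$. It lifts to $B$ after a finite cover and the removal of finitely many points.

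The local monodromy at the chosen boundary point is unipotent by neatness; let $N$ be its logarithm. By the nilpotent orbit theorem \cite{Sch73}, the periods converge to an interior point if $N=0$ and to a zero-dimensional boundary component if $N^2\neq0$. So the degeneration has type II.
\end{proof}

\subsection{The deepest strata}
Fix a type II degeneration and a minimal dlt model $f:\sX\to C$. Put $I=\operatorname{im}N$. Since $h^{2,0}=1$, the limit mixed Hodge structure has two-dimensional graded pieces in weights one and three. Hence $I$ is an isotropic plane and $\ker N=I^\perp$. Let $\sigma=(\sigma_t)$ be a generator over $\Delta$ of the canonical extension of the line bundle with fibers $H^{2,0}(X_t)$. By \cite{Sch73},
\begin{equation}\label{eq growth}
q(\sigma_t,\bar\sigma_t)\asymp\bigl|\log|t|\bigr|\qquad\text{as }t\to0.
\end{equation}

Let $\sX^\circ\subset\sX$ be the snc locus of $(\sX,D)$. Choose a projective log resolution $\sY\to\sX$ that is an isomorphism over $\sX^\circ$. By Steenbrink \cite{Ste76,Ste77}, the relative logarithmic de Rham complex of $\sY$ computes the canonical extension and its Hodge filtration. So $\sigma$ is a section of $\Omega^2_{\sX^\circ/\Delta}(\log D)$.

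The \emph{strata} of $D$ are the irreducible components of intersections of components of $D$. They are the lc centers of $(\sX,D)$, and their generic points lie in $\sX^\circ$. By \cite[Theorem~0.11(i)]{KLSV18}, the dual complex of $D$ has dimension $n$. So there is a stratum $S$ of dimension $n$. Any such $S$ is a component of the intersection of $n+1$ components $D_0,\dots,D_n$ of $D$, and it meets no other component. Fix one.

\begin{lemma}\label{lemma snc}
The variety $S$ is klt, and its smooth locus is contained in $\sX^\circ$.
\end{lemma}

\begin{proof}
Put $Z_{-1}=\sX$ and $E_{-1}=D$. For $0\leq k\leq n$, let $Z_k$ be the component of $D_0\cap\dots\cap D_k$ containing $S$. We use adjunction for dlt pairs \cite[Theorems~4.16 and 4.19]{Kol13}. Each $Z_k$ is normal and carries a different $E_k$ such that $(Z_k,E_k)$ is dlt and
\[
K_{Z_k}+E_k\sim(K_\sX+D)|_{Z_k}.
\]
The lc centers of this pair are the strata properly contained in $Z_k$. Those of codimension one are $\Q$-Cartier on $Z_k$, since $\sX$ is $\Q$-factorial. As $K_\sX+D$ is Cartier, $E_k$ is integral, so its components are strata. In particular $E_n=0$, and $S$ is klt.

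Fix $k\geq0$ and write $Z=Z_{k-1}$ and $Z'=Z_k$. The pair $(Z,Z')$ is plt \cite[Proposition~5.51]{KM98}. We claim that $Z$ is smooth at every codimension one point $\eta$ of $Z'$. This is clear if $\eta$ is a generic point of $E_k$, because then $\eta\in\sX^\circ$. Otherwise, recall that $Z$ has a transversal cyclic quotient singularity at $\eta$, of some order $m$, which contributes $1-1/m$ to the different \cite[\S4.1]{Kol13}. The coefficient of $E_k$ at $\eta$ is zero, so $m=1$.

Next suppose that $Z'$ is smooth at a point $x$. We show that $Z$ is smooth at $x$. Let $r$ be the Cartier index of $Z'$ at $x$, and let $\nu:\tilde Z\to Z$ be the associated local cyclic cover of degree $r$. It is \'etale wherever $Z'$ is Cartier, and $\nu^{-1}(x)$ is one point. The pair $(\tilde Z,\nu^{-1}Z')$ is plt \cite[Proposition~5.20]{KM98}, so $\nu^{-1}Z'$ is normal. By the claim, $\nu^{-1}Z'\to Z'$ is \'etale of degree $r$ in codimension one. By purity of the branch locus it is \'etale over $x$, so $r=1$. Thus $Z'$ is a smooth Cartier divisor at $x$, and $Z$ is smooth there.

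Now let $x$ be a smooth point of $S$. By descending induction, all $Z_k$ are smooth at $x$, including $\sX$. Let $z_k$ be a local equation of $D_k$. Intersections of lc centers are unions of lc centers, so every stratum through $x$ contains $S$. As the pair is snc at the generic point of $S$, the divisor of $z_k|_{Z_{k-1}}$ near $x$ is $Z_k$ with multiplicity one. Hence $z_0,\dots,z_n$ are part of a coordinate system at $x$.
\end{proof}

Near a smooth point of $S$ we may now choose coordinates $z_0,\dots,z_n,w_1,\dots,w_n$ with $D_i=\{z_i=0\}$ and $t=z_0\cdots z_n$. In these coordinates
\begin{equation}\label{eq sigma}
\sigma=\sum_{i<j}g_{ij}\,\dlog z_i\wedge\dlog z_j+\sum_{i,k}g'_{ik}\,dw_k\wedge\dlog z_i+\sum_{k<l}g''_{kl}\,dw_k\wedge dw_l,
\end{equation}
where all indices run from $1$ to $n$ and the coefficients are holomorphic.

\begin{lemma}\label{lemma residues}
The relative logarithmic form $\sigma^n$ vanishes nowhere on $\sX^\circ$ over $\Delta$, and the functions $g_{ij}$ vanish on $S$.
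\end{lemma}

\begin{proof}
The complement of $\sX^\circ$ has codimension at least two. So $\sigma^n$ extends to a section of the trivial line bundle $\omega_\sX(D)\otimes f^*\omega_\Delta(0)^{-1}$, and it is a function of $t$ times a generator. Suppose this function vanishes at $0$. Since $(\sX,D)$ is log canonical, $\sigma^n/t$ then pulls back to a relative logarithmic form on $\sY$. Integrating in snc coordinates gives
\[
\int_{X_t}(\sigma_t\wedge\bar\sigma_t)^n=O\bigl(|t|^2\,|\log|t||^{2n}\bigr).
\]
The left side is a fixed positive multiple of $q(\sigma_t,\bar\sigma_t)^n$, which contradicts \eqref{eq growth}.

For the second assertion we may assume $n\geq2$. Suppose, say, that $g_{12}$ is nonzero at a point of $S$. Choose a nearby point $x$ where $z_0=z_1=z_2=0$ and where $g_{12},z_3,\dots,z_n$ are nonzero. Write $y=(z_3,\dots,z_n,w_1,\dots,w_n)$, a list of $2n-2$ functions. Let $\eta$ be the Fubini--Study form of a relative projective embedding of $\sX$. Near $x$, its restriction to $X_t$ dominates a fixed positive multiple of $\sqrt{-1}\sum_kdy_k\wedge d\bar y_k$. Since $\sigma_t\wedge\bar\sigma_t$ is a positive form, the volume form $\sigma_t\wedge\bar\sigma_t\wedge\eta^{2n-2}$ dominates a fixed positive multiple of
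\[
\bigl|\dlog z_1\wedge\dlog z_2\wedge dy_1\wedge\dots\wedge dy_{2n-2}\bigr|^2
\]
near $x$. On the intersection of $X_t$ with a small polydisk around $x$, and for fixed $y$, the pair $(\log|z_1|,\log|z_2|)$ ranges over a triangle with sides of order $|\log|t||$. Hence
\[
\int_{X_t}\sigma_t\wedge\bar\sigma_t\wedge\eta^{2n-2}\geq c\,|\log|t||^2
\]
for some $c>0$. By the Fujiki relation, the left side is a fixed multiple of $q(\sigma_t,\bar\sigma_t)$. This again contradicts \eqref{eq growth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainstratum}]
Since the $g_{ij}$ vanish on $S$, the residues $\alpha_i=\sum_kg'_{ik}|_S\,dw_k$ do not depend on the coordinates. They are holomorphic $1$-forms on the smooth locus of $S$. Along that locus,
\[
\sigma^n=\pm n!\,\alpha_1\wedge\dots\wedge\alpha_n\wedge\dlog z_1\wedge\dots\wedge\dlog z_n.
\]
By Lemma~\ref{lemma residues}, the $\alpha_i$ trivialize its cotangent bundle, so the tangent sheaf of $S$ is free. A klt variety with locally free tangent sheaf is smooth \cite[Theorem~6.1]{GKKP11}. Thus $S$ is a projective manifold with trivial tangent bundle, hence an abelian variety. By Lemma~\ref{lemma snc}, $S\subset\sX^\circ$.
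\end{proof}

\subsection{The limit of the symplectic form}\label{subsection limit}
Write $\alpha_i=a_i+\sqrt{-1}\,b_i$. The forms $a_1,\dots,a_n,b_1,\dots,b_n$ are constant and form a basis of $H^1(S,\R)$.

The normal bundle of $S$ is $\bigoplus_{i=0}^nL_i$, where $L_i=\mathcal O(D_i)|_S$, and $t$ trivializes $\bigotimes_{i=0}^nL_i$. Consider the principal $(\C^*)^n$-bundle
\[
P=\Bigl\{(u_0,\dots,u_n)\in\bigoplus_{i=0}^nL_i\Bigm|u_0\otimes\dots\otimes u_n=1\Bigr\}\longrightarrow S.
\]
For $1\leq i\leq n$, give $L_i$ a hermitian metric with constant curvature. Put $\rho_i=\log\|u_i\|$ and write $2\partial\rho_i=d\rho_i+\sqrt{-1}\,\vartheta_i$. Then $P=Y\times\R^n$, where $Y=\{\rho=0\}$ and the connection forms $\vartheta_i$ are as in Section~\ref{section model}.

\begin{lemma}\label{lemma limit}
For small $\varepsilon\in\C^*$ there are smooth embeddings $j_\varepsilon:Y\times\overline B_2\to X_{\varepsilon^{n+1}}$, depending smoothly on $\varepsilon$, such that as $\varepsilon\to0$:
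\begin{enumerate}
\item the maps $j_\varepsilon$ converge in $\sX^\circ$ to the projection onto $S$;
\item the forms $j_\varepsilon^*\sigma_{\varepsilon^{n+1}}$ converge to
\[
\sigma_P=\sum_i\alpha_i\wedge(d\rho_i+\sqrt{-1}\,\vartheta_i)+\tau,
\]
where $\tau$ is a constant $(2,0)$-form on $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The deformation of $\sX^\circ$ to the normal bundle of $S$ has local coordinates $(u_0,\dots,u_n,w,\varepsilon)$, with $z_i=\varepsilon u_i$. Let $\sP$ be the closure in it of the locus where $t=\varepsilon^{n+1}\neq0$. In these coordinates, $\sP$ is given by $u_0\cdots u_n=1$. Thus $\varepsilon$ is a submersion on $\sP$, with fiber $X_{\varepsilon^{n+1}}$ for $\varepsilon\neq0$ and fiber $P$ for $\varepsilon=0$. A smooth trivialization near the compact set $Y\times\overline B_2\subset P$ gives embeddings $j_\varepsilon$ satisfying (1).

On the fibers we have $\dlog z_i=\dlog u_i$. So \eqref{eq sigma} defines a relative holomorphic $2$-form on $\sP$, and the forms in (2) converge to its restriction $\sigma_P$ to $P$. By Lemma~\ref{lemma residues}, $\sigma_P$ is locally the sum of $\sum_i\alpha_i\wedge\dlog u_i$ and a form on $S$. It therefore has the stated shape for some smooth $(2,0)$-form $\tau$ on $S$. Since $\sigma_P$ is holomorphic,
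\[
\bar\partial\tau=\sqrt{-1}\sum_i\alpha_i\wedge d\vartheta_i.
\]
A constant $\bar\partial$-exact form vanishes. So $\tau$ is holomorphic, and hence constant.
\end{proof}

In the notation of Section~\ref{section model},
\begin{equation}\label{eq real part}
\Re\sigma_P=\omega_{\varphi_0},\qquad\varphi_0=\Re\tau-\sum_ib_i\wedge\vartheta_i.
\end{equation}
The form $\varphi_0$ satisfies the hypotheses of Lemma~\ref{lemma moser}.

\subsection{Restriction of cohomology classes}
Identify the groups $H^2(X_t,\Z)$ for small real $t>0$ by parallel transport, and choose a marking by $\Lambda$. For real $\varepsilon>0$, pullback by $j_\varepsilon$ gives a map
\[
r:\Lambda_\R\to H^2(Y,\R)
\]
that is defined over $\Q$ and independent of $\varepsilon$. We abbreviate $\beta_i(r(x))$ and $c_{ij}(r(x))$ to $\beta_i(x)$ and $c_{ij}(x)$.

\begin{proposition}\label{prop restriction}
Let $x\in\Lambda_\R$ satisfy $q(x,e)\neq0$ for every nonzero $e$ in the rational plane $I$. Then:
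\begin{enumerate}
\item all $c_{ij}(x)$ vanish;
\item $r(x)^{n+1}=0$;
\item no nonzero $\lambda\in H_1(S,\Z)$ is killed by all of the $\beta_i(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the local invariant cycle theorem \cite[Corollaire~6.2.9]{BBD82}, every class in $I^\perp=\ker N$ extends to the preimage of $\Delta$ in $\sY$. By Lemma~\ref{lemma limit}(1), the map $j_\varepsilon$ is homotopic in this space to the projection onto $S$. Hence $r(I^\perp)\subset p^*H^2(S,\Q)$. The maps $\beta_i$ and $c_{ij}$ therefore factor through the two-dimensional space $\Lambda_\R/I_\R^\perp$.

Write $[\sigma_t]=x_t+\sqrt{-1}\,y_t$. By Lemma~\ref{lemma limit}(2), as $t\to0$ we have
\[
\beta_i(x_t)\to-b_i,\qquad\beta_i(y_t)\to a_i,\qquad c_{ij}(x_t)\to0,\qquad c_{ij}(y_t)\to0.
\]
Since $a_1$ and $b_1$ are independent, $\beta_1$ is injective on $\Lambda_\R/I^\perp_\R$. The images of $x_t$ and $y_t$ thus converge to a basis $x_0,y_0$ of this quotient, with
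\begin{equation}\label{eq basis}
\beta_i(x_0)=-b_i,\qquad\beta_i(y_0)=a_i,\qquad c_{ij}(x_0)=c_{ij}(y_0)=0.
\end{equation}
So the $c_{ij}$ vanish on all of $\Lambda_\R$, which proves (1).

When $\varepsilon$ turns once around the origin, $t$ turns $n+1$ times. So $r\circ(1+N)^{n+1}=r$, which means that $r(I)=0$. As $x\notin I_\R^\perp$, we can choose $e\in I_\R$ such that
\[
q(x+e)=q(x)+2q(x,e)=0.
\]
Then $r(x)^{n+1}=j_\varepsilon^*\bigl((x+e)^{n+1}\bigr)=0$ by \eqref{eq isotropic}. This proves (2).

Finally, let $\lambda\in H_1(S,\Z)$. By \eqref{eq rational}, the functional $y\mapsto2\pi\beta_i(y)(\lambda)$ on $\Lambda_\R$ is rational. It vanishes on $I^\perp$, so it equals $q(\,\cdot\,,e_i)$ for some $e_i\in I$. If all $\beta_i(x)$ kill $\lambda$, the hypothesis on $x$ gives $e_i=0$ for all $i$. By \eqref{eq basis}, all $a_i$ and $b_i$ then kill $\lambda$, so $\lambda=0$.
\end{proof}

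\section{Monodromy and aperiodicity}\label{section aperiodic}

\subsection{Orbits of positive classes}
Let $Q=\{\kappa\in\Lambda_\R\mid q(\kappa)=1\}$. It is diffeomorphic to $S^2\times\R^{b-3}$, and $Q=G/G_1$ with $G_1\cong\SO^0(2,b-3)$. We call a point of $Q$ \emph{rational} if it is a real multiple of a rational vector. There are countably many such points.

\begin{proposition}\label{prop orbits}
Every proper closed $\Gamma$-invariant subset of $Q$ is a finite union of orbits of rational points. In particular, the orbit of an irrational point is dense.
\end{proposition}

The density statement is the consequence of Ratner's theorem \cite{Rat91} used in \cite[Theorem~9.8]{EV16}. The finiteness is needed only for Theorem~\ref{main}(3).

\begin{proof}
We use the following refinement of Ratner's theorem, which goes back to Mozes--Shah \cite{MS95}; see \cite[\S1.3]{BQ13}. If $G_1\subset G$ is a connected semisimple subgroup with no compact factor and with discrete centralizer, then every closed $G_1$-invariant subset of $\Gamma\backslash G$ is a finite union of closed finite volume orbits of closed subgroups containing $G_1$.

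In our case, the Lie algebra of $G$ is the sum of that of $G_1$ and the standard representation of $G_1$, which is irreducible. So the centralizer of $G_1$ is discrete, and every proper closed subgroup containing $G_1$ contains it with finite index. A proper closed invariant subset of $Q$ is therefore a finite union of orbits $\Gamma\kappa$, where the stabilizer $\Gamma_\kappa$ is a lattice in the stabilizer $G_\kappa$. By Borel's density theorem, $\Gamma_\kappa$ and $G_\kappa$ have the same fixed space in $\Lambda_\R$, namely $\R\kappa$. This line is thus defined over $\Q$.
\end{proof}

Density alone does not suffice for Theorem~\ref{mainmodel}, since the hypothesis of Proposition~\ref{prop restriction} fails on a dense set of classes. We need the following strengthening.

\begin{lemma}\label{lemma generic}
Let $\kappa\in Q$ be irrational, let $U\subset Q$ be open and nonempty, and let $I\subset\Lambda_\Q$ be a plane. There is $\gamma\in\Gamma$ such that $\gamma\kappa\in U$ and $q(\gamma\kappa,e)\neq0$ for all nonzero $e\in I$.
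\end{lemma}

\begin{proof}
For a nonempty open set $V\subset Q$, let $Z(V)$ be the Zariski closure of $\{\gamma\in\Gamma\mid\gamma\kappa\in V\}$ in $\SO(\Lambda_\C)$. It is nonempty by Proposition~\ref{prop orbits}, and $Z(gV)=gZ(V)$ for $g\in\Gamma$. We first show that $Z(U)$ is the whole group.

By noetherianity, choose $V\subset U$ for which $Z=Z(V)$ is minimal. Then $Z(V')=Z$ for every nonempty open $V'\subset V$. It follows that $gZ=g'Z$ whenever $g,g'\in\Gamma$ and $gV$ meets $g'V$. So assigning $gZ$ to the points of $gV$ defines a locally constant function on $\Gamma V$. The complement of $\Gamma V$ in $Q$ is countable by Proposition~\ref{prop orbits}, so $\Gamma V$ is connected. Hence $Z$ is $\Gamma$-invariant, and Borel's density theorem gives $Z=\SO(\Lambda_\C)$.

Let $W\subset\Lambda_\Q$ be the smallest subspace with $\kappa\in W_\R$. As $\kappa$ is irrational, $W$ contains independent vectors $w_1,w_2$. Let $e_1,e_2$ be a basis of $I$. The function
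\[
F(g)=\det\bigl(q(gw_i,e_j)\bigr)_{i,j}
\]
is the matrix coefficient of two nonzero vectors in the representation $\bigwedge^2\Lambda_\C$, which is irreducible because $b\geq5$. So $F$ is not identically zero, and there is $\gamma\in\Gamma$ with $\gamma\kappa\in U$ and $F(\gamma)\neq0$. A rational vector orthogonal to $\gamma\kappa$ is orthogonal to all of $\gamma W$. Since $F(\gamma)\neq0$, no nonzero vector of $I$ has this property.
\end{proof}

\subsection{Proof of Theorem \ref{mainmodel}}
The existence of an isotropic plane forces $b_2(X)\geq5$. Choose a marking of $X$ and let $\gM$ be its component. After scaling $\omega$, we may assume that $(X,\omega)=M_\kappa$ for an irrational $\kappa\in Q$. The proof has three steps.

\medskip\noindent
\emph{Step 1. The model embeds for an open set of classes.}

By Lemma~\ref{lemma existence} there is a type II degeneration of this deformation type, and after a base change it has a minimal dlt model. Mark its fibers over small real $t>0$ so that they lie in $\gM$, and keep the notation of Section~\ref{section degen}. Let $\sN_0$ be the neighborhood that Lemma~\ref{lemma moser} provides for the form \eqref{eq real part}. By Lemma~\ref{lemma limit}(2), we can fix $\varepsilon>0$ and $t=\varepsilon^{n+1}$ such that $j_\varepsilon^*\Re\sigma_t\in\sN_0$.

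Apply Proposition~\ref{prop teich}(2) to the form $\Re\sigma_t$ on $X_t$, using hyperk\"ahler rotation. We obtain an open neighborhood $U'\subset\Lambda_\R$ of $[\Re\sigma_t]$, consisting of classes of positive square, with the following property. Each $x\in U'$ is the class of a form $\omega'$ on $X_t$ such that
\[
(X_t,\omega')\cong M_x\qquad\text{and}\qquad j_\varepsilon^*\omega'\in\sN_0.
\]
Lemma~\ref{lemma moser} then gives a symplectic embedding
\begin{equation}\label{eq embedding}
(Y\times B_1,\omega_\varphi)\hookrightarrow M_x,
\end{equation}
where $[\varphi]=r(x)$ and $\varphi$ satisfies condition (1) of Proposition~\ref{prop model}.

\medskip\noindent
\emph{Step 2. The class $\kappa$ can be moved into this set.}

Apply Lemma~\ref{lemma generic} to $U=Q\cap\R_{>0}U'$ and $I=\operatorname{im}N$. We find $\gamma\in\Gamma$ and $c>0$ such that $x=c\gamma\kappa$ lies in $U'$ and $q(x,e)\neq0$ for all nonzero $e\in I$. By Proposition~\ref{prop teich}(1), $M_x\cong(X,c\omega)$.

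\medskip\noindent
\emph{Step 3. The resulting model has no periodic orbits.}

For this $x$, Proposition~\ref{prop restriction} shows that the form $\varphi$ in \eqref{eq embedding} satisfies the remaining hypotheses of Proposition~\ref{prop model}. Let $h\in C_c^\infty(B_1)$, and extend $h\circ\rho$ by zero to $M_x$. Its flow fixes every point outside the image of \eqref{eq embedding}, and on that image it is the flow of Proposition~\ref{prop model}. So it has no nonconstant periodic orbit. Replacing $c\omega$ by $\omega$ only rescales time. This proves Theorem~\ref{mainmodel}, and with it Theorem~\ref{main}(2). \qed

\section{Lagrangian fibrations and the capacity}\label{section capacity}

We now assume only that $b\geq5$. We use the hyperk\"ahler SYZ theorem, proved by Engel--Mauri \cite[Theorem~1.2]{EM26} and in \cite{OAI26}. It states that if $L$ is a nontrivial nef line bundle with $q(L)=0$ on a hyperk\"ahler manifold $X$, then a positive power of $L$ is the pullback of an ample line bundle under a Lagrangian fibration $f:X\to B$.

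\begin{proposition}\label{prop large}
For every $C>0$, there is a nonempty open set $U\subset Q$ such that $\cHZ(M_\kappa)>C$ for all $\kappa\in U$.
\end{proposition}

\begin{proof}
By Meyer's theorem, $\Lambda$ contains a primitive isotropic vector $\ell$. By (M1), a very general period orthogonal to $\ell$ gives $(X,\mu)\in\gM$ with Picard group $\Z\ell$. By (M2), one of $\pm\ell$ is nef, so there is a Lagrangian fibration $f:X\to B\subset\mathbb P^m$. Let $\eta$ be the Fubini--Study form and $\omega$ any K\"ahler form on $X$. For $s\geq1$, the form $\omega_s=\omega+sf^*\eta$ is K\"ahler. Since $[f^*\eta]$ is a multiple of $\ell$,
\begin{equation}\label{eq linear}
q(\omega_s)=O(s).
\end{equation}

Choose a ball $B'$ in the smooth locus of $B$ over which $f$ is a submersion, and a function $g\in C^\infty_c(B')$ with minimum $0$ and maximum $1$. Put $H=g\circ f$, and let $V_s$ be the Hamiltonian vector field of $sH$ with respect to $\omega_s$. Over $B'$, the $\omega_s$-orthogonal complement $\mathcal H$ of the tangent spaces to the fibers does not depend on $s$. The field $V_s$ lies in $\mathcal H$ and is determined by
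\[
\iota_{V_s}\bigl(s^{-1}\omega+f^*\eta\bigr)\big|_{\mathcal H}=dH|_{\mathcal H}.
\]
As $f^*\eta$ is nondegenerate on $\mathcal H$, the fields $V_s$ converge smoothly as $s\to\infty$. In particular, they form a bounded set in the $C^1$ norm.

By Yorke's theorem \cite{Yor69}, a nonconstant periodic orbit of a vector field on Euclidean space with Lipschitz constant $K$ has period at least $2\pi/K$. Embed $X$ in a Euclidean space and extend vector fields by a fixed linear operator that is bounded in $C^1$. We obtain $T>0$, independent of $s$, such that no vector field within $C^1$-distance one of any $V_s$ has a nonconstant periodic orbit of period at most $T$.

Let $\omega'$ be a closed form sufficiently close to $\omega_s$. Then the $\omega'$-flow of $TsH$ has no nonconstant periodic orbit of period at most one, and $q(\omega')\leq2q(\omega_s)$. Hence
\[
\cHZ\bigl(X,\,q(\omega')^{-1/2}\omega'\bigr)\geq\frac{Ts}{\sqrt{2q(\omega_s)}}.
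\]
By \eqref{eq linear}, the right side exceeds $C$ for large $s$. Fix such an $s$ and apply Proposition~\ref{prop teich}(2) to $\omega_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, parts (1) and (3)]
Let $Z_C\subset Q$ be the closure of the set of $\kappa$ with $\cHZ(M_\kappa)\leq C$. It is $\Gamma$-invariant by Proposition~\ref{prop teich}(1), and it is a proper subset by Proposition~\ref{prop large}. By Proposition~\ref{prop orbits}, it is a finite union of orbits of rational points.

An irrational point therefore lies in no $Z_C$, which proves (1). By the Fujiki relation, K\"ahler forms of volume one have classes in a fixed rescaling of $Q$. By Proposition~\ref{prop teich}(1), each $\Gamma$-orbit gives a single symplectomorphism type. This proves (3).
\end{proof}

\end{document}
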